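\documentclass[11pt,oneside]{article}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{\bf Interacting BPS correlators and S-duality\\ for $SO(N)$ and $Sp(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricted Schur polynomials give the exact two-scalar correlators of free $\mc N=4$ super Yang-Mills theory with gauge group $SO(N)$ or $Sp(N)$. We study the operators that remain BPS at non-zero coupling, allow all three complex scalars, and compare the S-dual groups $SO(2n+1)$ and $Sp(2n)$. We compute the weak-coupling norm of the $1/8$-BPS operator $\det\Tr(Z_\alpha Z_\beta)$ exactly in $N$, and find that it differs between the two groups for every $n\geq3$. S-duality then forces a three-point function of BPS operators to depend on the coupling. We prove that there is no such mismatch, at any rank or dimension, when the $U(3)$ Young diagram has at most one box in its third row. At large rank there is a mismatch for every diagram with three even, non-zero rows.
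\end{abstract}

\tableofcontents

\section{Introduction}

Restricted Schur polynomials solve the two-scalar sector of free $\mc N=4$ super Yang-Mills theory with an orthogonal or symplectic gauge group \cite{Kemp1,Kemp2}. In \cite{Kemp2}, Kemp diagonalised the $Sp(N)$ two-point function, gave a product rule, and related the two groups by transposing Young diagrams and sending $N$ to $-N$. Most of these operators cease to be BPS once the coupling is switched on. This paper concerns the correlators of the combinations that remain BPS.

The Schur polynomial method began with the $1/2$-BPS sector of the $U(N)$ theory \cite{CJR} and was extended to several matrices in \cite{BCK}. The $1/2$-BPS sectors for $SO(N)$ and $Sp(N)$ were treated in \cite{CKD}, and the free $SO(N)$ two-scalar sector was developed further in \cite{LR1}. At weak coupling one must project onto the kernel of the one-loop dilatation operator. For $U(N)$, constructions of this kernel are given in \cite{PR,LR2}.

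The projection can also be carried out with coherent states \cite{BW}. Their overlap is a group integral with commuting sources, one for each scalar. For one scalar this is Harish-Chandra's integral, which depends only on the Weyl group \cite{HW}. For two scalars it was studied in \cite{HWW,Wang}, where it is evaluated for $U(2)$ and reduced to a Bessel integral for $U(3)$.

The orthogonal and symplectic theories are related by more than continuation in $N$, since S-duality exchanges $SO(2n+1)$ and $Sp(2n)$ \cite{GNO,AKS}. A correlator that is independent of the coupling should therefore have the same weak-coupling value for both groups. The BPS spectra and ring relations of this pair have recently been compared in \cite{CL,LLC}. We compare the inner products.

Coupling independence has been argued for three-point functions of $1/2$- and $1/4$-BPS operators \cite{DR,HH1,BBP}; see \cite{BFP} for a recent account. The $1/8$-BPS case is less clear. Heslop and Howe \cite{HH2} isolated a class of ``semi-protected'' operators, which have protected dimensions but whose three-point functions escape their non-renormalisation argument. The Ward identity methods of \cite{BBP,CCMP} also stop short of the $1/8$-BPS sector. We know of no earlier example in which a three-point function of BPS operators was shown to change with the coupling.

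In this paper we give such an example, assuming S-duality, and we locate the threshold at which the effect appears. Let $Z_1,Z_2,Z_3$ be the complex scalars. Put $S_{\alpha\beta}=\frac12\Tr(Z_\alpha Z_\beta)$, and let $\Delta_j$ be the leading $j\times j$ minor of $S$. Write $\|f\|$ for the free norm of the BPS projection of $f$, defined in section 2. We prove three statements, none of which assumes S-duality.

First, put $\nu=N$ for $SO(N)$ and $\nu=-N$ for $Sp(N)$, so that $D=\nu(\nu-1)/2$ is the dimension of the group. For $N\geq6$,
\begin{equation}\label{main1}
\|\Delta_3\|^2=24D(D-3)(D-10)\,\frac{\nu(\nu+1)(\nu-4)}{\nu^3-3\nu^2-12\nu+16}.
\end{equation}
This is strictly larger for $SO(2n+1)$ than for $Sp(2n)$, for every $n\geq3$.

Second, let $f$ be any combination of multi-traces in a $U(3)$ flavour representation $\Lambda=[\Lambda_1,\Lambda_2,\Lambda_3]$. For every $n$, with no restriction on the dimension of $f$,
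\begin{equation}\label{main2}
\|f\|_{SO(2n+1)}=\|f\|_{Sp(2n)}\qquad\text{if }\Lambda_3\leq1 .
\end{equation}
This includes the two-scalar sector of \cite{Kemp2}.

Third, let $O_\mu=\Delta_1^{\mu_1-\mu_2}\Delta_2^{\mu_2-\mu_3}\Delta_3^{\mu_3}$, which has $\Lambda=2\mu$. For fixed $\mu$ and large $n$,
\begin{equation}\label{main3}
\frac{\|O_\mu\|^2_{SO(2n+1)}}{\|O_\mu\|^2_{Sp(2n)}}=1+\frac{(\mu_1+1)(2\mu_2+1)\mu_3}{n^5}+O(n^{-6}).
\end{equation}

These are derived in sections 3, 4 and 5. The proof of (\ref{main2}) also gives an exact formula for the two-scalar overlap in terms of periods of a plane curve, which we record in appendix B.

\section{Recap of the BPS sector}

As in \cite{Kemp2}, $Sp(N)$ is the compact group of $N\times N$ matrices, with $N$ even. For $SO(N)$ with even $N$ we keep only multi-trace operators, which amounts to taking $G=O(N)$. Let $n$ be the rank and let $\g=i\,\mathrm{Lie}(G)$, a real space of Hermitian matrices. We use the form $(X,Y)=\frac12\Tr(XY)$, extended bilinearly to $\g_{\mathbb C}$. The Cartan subspace $\h=\mathbb R^n$ has an orthonormal basis $H_1,\dots,H_n$. The non-zero eigenvalues of $H_i$ are $\pm1$, and $H_iH_j=0$ for $i\neq j$.

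Operators are invariant polynomials $f(Z_1,Z_2,Z_3)$. Their free two-point function is the Fock inner product $\langle f,f'\rangle=\bar f(\partial)f'|_{Z=0}$, taken in orthonormal coordinates on $\g$. This is the normalisation of \cite{Kemp2}. For $a=(a_1,a_2,a_3)\in\h^3$, the coherent state of \cite{BW,HW} is
\begin{equation}
E_a(Z)=\int_G dg\,\exp\sum_{\alpha}(Z_\alpha,ga_\alpha g^{-1}),
\end{equation}
with normalised Haar measure. It satisfies $\langle E_a,f\rangle=f(a)$. The BPS space $\mc H$ is the span of the homogeneous parts of the $E_a$. Equivalently, it is the orthogonal complement of the invariants that vanish on $\h^3$. We define $\|f\|$ to be the norm of the orthogonal projection of $f$ onto $\mc H$.

The one-loop dilatation operator \cite{BKS} is a positive multiple of $\sum TT^\dagger$, where $T$ runs over the components of the commutators $[Z_\alpha,Z_\beta]$. Its kernel is the orthogonal complement of the ideal that they generate, so it contains $\mc H$. In degree at most $2n$ the kernel equals $\mc H$. Indeed, modulo commutators every invariant is a polynomial in symmetrised traces of even length, and products of at most $n$ such traces are linearly independent on $\h^3$. Equations (\ref{main1}) and (\ref{main3}) lie in this range.

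The norm $\|f\|$ depends only on the restriction of $f$ to $\h^3$. These restrictions form the ring $\mc C$ of holomorphic functions on the moduli space. A multi-trace expression gives the same element of $\mc C$ for $SO(2n+1)$ and $Sp(2n)$. The two theories thus share a product rule, and all their extremal correlators in this sector are fixed by the $U(3)$-invariant inner product on $\mc C$.

Let $\mc G$ be the Gram matrix of this inner product in a real homogeneous basis $\{u\}$. Since $E_a$ represents evaluation at $a$, the overlap $K(a,b)=\langle E_a,E_b\rangle$ is
\begin{equation}\label{kernel}
K(a,b)=\sum_{u,v}u(a)\,(\mc G^{-1})_{uv}\,v(b)=\int_G dg\,\exp\sum_{\alpha}a_\alpha\cdot Mb_\alpha,\qquad M_{ij}=(H_i,gH_jg^{-1}).
\end{equation}
For two scalars we may instead insert the complete set of restricted Schurs of \cite{Kemp2}:
\begin{equation}\label{schur}
K(a,b)\big|_{a_3=0}=\sum_{R,r,s,\alpha}\frac{O_{R(r,s)\alpha}(a_1,a_2)\,\overline{O_{R(r,s)\alpha}(b_1,b_2)}}{\langle O_{R(r,s)\alpha},O_{R(r,s)\alpha}\rangle}.
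\end{equation}
We use this as a check in appendix C.

\section{An exact correlator with three scalar fields}

\subsection{Two-point function}

Let $N\geq6$, so that $n\geq3$. As a representation of $U(3)$, the degree six part of $\mc C$ is
\begin{equation}\label{deg6}
\Sym^6\oplus(\Sym^4\otimes\Sym^2)\oplus\Sym^3(\Sym^2).
\end{equation}
The only three-row diagram here is $[2,2,2]$. It occurs once and is spanned by $\Delta_3$. The $[2,2,2]$ part of $K$ is therefore $\Delta_3(a)\Delta_3(b)/\|\Delta_3\|^2$.

The integrand of (\ref{kernel}) is $e^{\mathrm{tr}\,C}$, where $C$ is the $3\times3$ matrix $C_{\alpha\beta}=a_\alpha\cdot Mb_\beta$. Its flavour decomposition is the character expansion $e^{\mathrm{tr}\,C}=\sum_\Lambda s_\Lambda(C)/\mathrm{hooks}(\Lambda)$. The $[2,2,2]$ term is $(\det C)^2/144$. Choosing $a_\alpha=b_\alpha=H_\alpha$, for which $\Delta_3=1$, we find
\begin{equation}\label{wint}
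\frac1{\|\Delta_3\|^2}=\frac1{144}\int_G dg\,\langle w,gw\rangle^2,\qquad w=H_1\wedge H_2\wedge H_3,
\end{equation}
where $w$ is a unit vector of $\bigwedge^3\g$.

We need the decomposition of $w$ into irreps of $G$. Such wedge products were studied in general by Kostant \cite{Kos65}, but here the symmetric group suffices. Let $V=\mathbb C^N$. The invariant bilinear form identifies $\g_{\mathbb C}$ with $\bigwedge^2V$ in the orthogonal case and with $\Sym^2V$ in the symplectic case. Then $H_i$ is proportional to $v_i^+\otimes v_i^-\mp v_i^-\otimes v_i^+$, where $v_i^\pm$ are its unit eigenvectors with eigenvalue $\pm1$. Thus $w$ is a tensor in $V^{\otimes6}$ built from six orthonormal vectors.

Let $S_6$ permute the six slots. The subgroup $S_3[S_2]$ preserves $w$ up to sign, and its $15$ cosets give $15$ mutually orthogonal tensors. These span an induced representation of $S_6$, whose content is given by the standard plethysms
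\begin{equation}
\textstyle\bigwedge^3(\bigwedge^2)=[3,1,1,1]\oplus[2,2,2],\qquad \bigwedge^3(\Sym^2)=[4,1,1]\oplus[3,3].
\end{equation}
In both cases the two $S_6$ irreps have dimensions $10$ and $5$. Write $w=w_1+w_2$ accordingly. The projector onto either irrep commutes with $S_6$, so its $15$ diagonal entries are equal. Taking its trace gives
\begin{equation}
|w_1|^2=\tfrac{10}{15},\qquad |w_2|^2=\tfrac5{15}.
\end{equation}

Every contraction of two slots of $w$ vanishes, because $\Tr H_i=0$ and $H_iH_j=0$ for $i\ne j$. Permutations preserve this property, so $w_1$ and $w_2$ are traceless. By Weyl's construction they lie in the two inequivalent irreps of $G$ labelled by the same diagrams. The dimensions of these irreps are \cite{EK}
\begin{equation}\label{dims}
d_1=\frac{(\nu+4)(\nu+1)\nu(\nu-1)(\nu-3)(\nu-4)}{72},\qquad
d_2=\frac{(\nu+2)(\nu+1)\nu^2(\nu-1)(\nu-5)}{144}.
\end{equation}
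Schur orthogonality now evaluates (\ref{wint}):
\begin{equation}\label{orth}
\frac1{\|\Delta_3\|^2}=\frac1{144}\left(\frac{|w_1|^4}{d_1}+\frac{|w_2|^4}{d_2}\right)=\frac1{1296}\left(\frac4{d_1}+\frac1{d_2}\right).
\end{equation}
Using $8D(D-3)(D-10)=\nu(\nu-1)(\nu+2)(\nu-3)(\nu+4)(\nu-5)$, this becomes
\begin{equation}\label{eta}
\frac{24D(D-3)(D-10)}{\|\Delta_3\|^2}=\frac{2(\nu+2)(\nu-5)}{3(\nu+1)(\nu-4)}+\frac{(\nu-3)(\nu+4)}{3\nu(\nu+1)}=1-\eta(\nu),
\end{equation}
where
\begin{equation}
\eta(\nu)=\frac{8(\nu-2)}{\nu(\nu+1)(\nu-4)}.
\end{equation}
This is (\ref{main1}). The groups $SO(2n+1)$ and $Sp(2n)$ have the same $D$, but with $m=2n$,
\begin{equation}\label{diff}
\eta(m+1)-\eta(-m)=\frac{96(2m+1)}{(m-3)(m-1)m(m+1)(m+2)(m+4)}=\frac6{n^5}+O(n^{-6}).
\end{equation}
This is positive for every $n\geq3$, so the orthogonal norm is the larger one.

\subsection{Coupling dependence}

Now let $S_{\alpha\beta}$ denote the exact operator in the stress tensor multiplet, normalised to have its free two-point function. Products of chiral operators are non-singular, so $\det S$ is defined at any coupling by bringing three such operators together. Let $\mc F_G(g_{YM})$ be the coefficient of its two-point function at $\theta=0$. This is a limit of a six-point function of the $S_{\alpha\beta}$ and their conjugates, so no freedom of normalisation remains.

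We use two standard physical inputs. The first is degenerate perturbation theory. At non-zero coupling the operators with anomalous dimensions drop out of the coincidence limit. As $g_{YM}\to0$, what is left is the projection of the free operator $\Delta_3$ onto the one-loop kernel. The one-loop dilatation operator preserves the number of fields, so no fermions enter at this order. The projected state is not lifted at higher loops, since $\det S$ is non-zero on the moduli space. Hence $\mc F_G\to\|\Delta_3\|_G^2$.

The second input is S-duality. It identifies the $SO(2n+1)$ theory at $g_{YM}\to\infty$ with the $Sp(2n)$ theory at $g_{YM}\to0$, and it preserves the stress tensor multiplet. Together the two inputs give
\begin{equation}\label{run}
\frac{\mc F_{SO(2n+1)}(g_{YM}\to\infty)}{\mc F_{SO(2n+1)}(g_{YM}\to0)}=\frac{1-\eta(2n+1)}{1-\eta(-2n)}<1,\qquad n\geq3.
\end{equation}
For $SO(7)$ the ratio is $400/413$. For $Sp(2n)$ the ratio (\ref{run}) is inverted.

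To see what this means for three-point functions, expand $\det S$ along a row. Each term is a $1/2$-BPS operator $S_{\alpha\beta}$ times a cofactor, which lies in the $1/4$-BPS multiplet of $\Delta_2$. The norm of $\Delta_2$ is given by a coupling of two $1/2$-BPS operators to a $1/4$-BPS operator, and is not renormalised \cite{BBP}. The three-point function of the unit-normalised operators $S$, $\Delta_2$ and $\overline{\Delta}_3$ is therefore a constant multiple of $\sqrt{\mc F_G}$. By (\ref{run}) it depends on the coupling. The three operators have dimensions $2$, $4$, $6$ and $SU(4)$ labels $[0,2,0]$, $[2,0,2]$, $[4,0,0]$.

\section{Duality for at most one box in the third row}

In this section $G$ is $SO(2n+1)$ or $Sp(2n)$, and ``the same'' means the same for these two groups. For $n=1$ both act on $\g=\mathbb R^3$ by rotations and there is nothing to prove, so we take $n\geq2$. The argument is suggested by the fact that the Hitchin systems of the two groups share their spectral curves \cite{Hit}.

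\subsection{Reduction to a spectral curve}

A highest weight vector of $\Lambda$ has degree $\Lambda_3$ in $Z_3$. By $U(3)$ invariance and (\ref{kernel}), equation (\ref{main2}) follows if $K(a,b)$ is the same to first order in $a_3$.

Let $X,Y\in\g$ be random, with Gaussian weight $e^{-(X,X)-(Y,Y)}$. Put
\begin{equation}
L(z)=X+zY,\qquad P(x,z)=x^{2n-N}\det\big(x-L(z)\big).
\end{equation}
For both groups $P$ lies in the affine space $\mc B$ of real polynomials of total degree $2n$ that are even in $x$ and contain $x^{2n}$ with coefficient one. The polynomial $P$ determines the spectra of $X$ and $Y$, and hence the Gaussian weight.

Condition on these spectra being $a_1$ and $b_2$, with positive and strictly decreasing entries. Then $X=ka_1k^{-1}$ and $Y=k'b_2k'^{-1}$, with $k,k'$ independent and Haar distributed. The matrix $M_{ij}=(kH_ik^{-1},k'H_jk'^{-1})$ is distributed as in (\ref{kernel}).

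By first order perturbation theory, $(Mb_2)_i$ is the derivative at $z=0$ of the eigenvalue of $X+zY$ that starts at $a_{1i}$. Likewise $(M^Ta_1)_j$ is the derivative at $s=0$ of the eigenvalue of $sX+Y$ that starts at $b_{2j}$. Both are determined by $P$. Hence
\begin{equation}\label{ell}
\ell(P)=a_1\cdot Mb_1+a_2\cdot Mb_2
\end{equation}
is a function of $P$ and the parameters $a_2,b_1$, and
\begin{equation}\label{cond}
K(a,b)=\mathbb E\Big[e^{\ell(P)}\big(1+a_3\cdot Mb_3\big)\,\Big|\,a_1,b_2\Big]+O(a_3^2).
\end{equation}
It remains to show that the average of $M$ at fixed $P$ is the same, and that the distribution of $P$ is the same.

Let $U\subset\mc B$ be the set of $P$ for which the projective curve $\Sigma=\{P=0\}$ is smooth and has $2n$ distinct real points over each $z\in\mathbb R\cup\{\infty\}$. In appendix A we prove three facts.
\begin{itemize}
\item The set $U$ is open and connected.
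\item Almost every pair $(X,Y)$ gives a $P$ in $U$.
\item Over $U$, the map $\Phi:(X,Y)\mapsto P$ is a proper surjective submersion.
\end{itemize}
Thus each fibre $F=\Phi^{-1}(P)$ is a compact manifold with a smooth conditional measure. We write $\langle\,\cdot\,\rangle_P$ for the average over it.

\subsection{Averaging at a fixed curve}

Fix $P\in U$. The curve has the involution $\sigma(x,z)=(-x,z)$ and the complex conjugation $p\mapsto\bar p$. Let $\Sigma^\circ$ be the part of $\Sigma$ over the finite values of $z$ at which $P$ has distinct roots. For $p=(x,z)\in\Sigma^\circ$ let $\Pi(p)$ be the rank one eigenprojector of $L(z)$ with eigenvalue $x$, and put
\begin{equation}
\Psi(p)=\Pi(p)-\Pi(\sigma p).
\end{equation}
The two projectors are adjoint for the invariant bilinear form on $V$. Hence $\Psi(p)\in\g_{\mathbb C}$, and $(\Psi(p),\xi)=\Tr(\Pi(p)\xi)$ for $\xi\in\g_{\mathbb C}$. Since $Y$ has simple spectrum, $\Psi$ is also regular over $z=\infty$. Note that $M_{ij}=(\Psi(p_i),\Psi(q_j))$, where $p_i$ and $q_j$ are the points over $z=0$ and $z=\infty$ labelled by $a_{1i}$ and $b_{2j}$.

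Define the polynomial $Q(x,z)\in\g_{\mathbb C}$ by
\begin{equation}\label{Q}
\delta P(x,z)=-\big(Q(x,z),\,\delta X+z\,\delta Y\big).
\end{equation}
It is the gradient of an invariant function at $L(z)$, so it commutes with $L(z)$. An eigenvalue varies by $\delta x=(\Psi,\delta L)=-\delta P/P_x$, so $\Psi=Q/P_x$ on $\Sigma$.

For $q\in\Sigma^\circ$ consider the one-form
\begin{equation}
\omega_q(p)=\big(\Psi(p),\Psi(q)\big)\frac{dz}{(z-z_q)^2}.
\end{equation}
This is a $\sigma$-odd version of the spectral bidifferential of \cite{BG}. It is regular at infinity. It is regular at the branch points, because $dz/P_x$ is holomorphic on a smooth affine curve.

At a point $p$ over $z_q$, the pairing $(\Psi(p),\Psi(q))$ equals $1$ if $p=q$, equals $-1$ if $p=\sigma q$, and vanishes otherwise. Its first $z$-derivative vanishes there, because $d\Psi(p)/dz$ is a commutator with $\Psi(p)$, and $\Psi(p)$ commutes with $\Psi(q)$. So the only poles of $\omega_q$ are at $q$ and $\sigma q$, with principal parts $\pm dz/(z-z_q)^2$. These do not depend on the point of $F$ or on the group.

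Next we show that certain periods of $\omega_q$ are total derivatives on $F$. This is the mechanism familiar from Whitham averaging \cite{FFM}. Consider the complex vector fields on $\g\oplus\g$
\begin{equation}\label{flow}
W(x,z):\qquad \delta X=i[Q(x,z),Y],\qquad\delta Y=0 .
\end{equation}
They preserve $P$, because for any $z'\ne z$ we have $\delta L(z')=i[Q(x,z),L(z')]/(z'-z)$. They are divergence free, because their Jacobian in $X$ is the product of a symmetric Hessian and the antisymmetric map $i\,\mathrm{ad}\,Y$. Their real and imaginary parts therefore preserve the measure on $F$. In particular, $W_q=W(x_q,z_q)/P_x(q)$ satisfies
\begin{equation}\label{zero}
\langle W_q\,\varphi\rangle_P=0
\end{equation}
for every smooth single-valued function $\varphi$ on $F$.

Let $\gamma$ be a loop in $\Sigma^\circ$ such that $\gamma$ and $\bar\gamma$ avoid $z=z_q$. Along $\gamma$ choose periodic right and left eigenvectors $v,v^*$ with $v^*v=1$. The holonomy
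\begin{equation}
h_\gamma=\exp\Big(-\oint_\gamma v^*dv\Big)
\end{equation}
is independent of this choice, and is holomorphic in $(X,Y)$ near $F$. Under $W_q$ we have $\delta L=[\xi,L]$ with $\xi=i\Psi(q)/(z-z_q)$. Thus $\delta v=\xi v$ and $\delta v^*=-v^*\xi$, so that $\delta(v^*dv)=v^*(d\xi)v=-i\omega_q$. This gives
\begin{equation}\label{hol}
W_q\log h_\gamma=i\oint_\gamma\omega_q .
\end{equation}
On $F$ we have $L(\bar z)=L(z)^\dagger$, so the right and left eigenvectors at $\bar p$ are $v^{*\dagger}$ and $v^\dagger$. It follows that $h_{\bar\gamma}=1/\overline{h_\gamma}$. The ratio $h_\gamma/h_{\bar\gamma}=|h_\gamma|^2$ is positive, and so has a single-valued logarithm on $F$. By (\ref{zero}) and (\ref{hol}),
\begin{equation}\label{periods}
\oint_{\gamma-\bar\gamma}\langle\omega_q\rangle_P=0 .
\end{equation}

Let $\vartheta$ be the difference between the forms $\langle\omega_q\rangle_P$ of the two groups. It is holomorphic, since the poles cancel. By (\ref{periods}) it has the same periods as its pullback under complex conjugation, which is antiholomorphic. The Hodge decomposition then forces $\vartheta=0$. Therefore
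\begin{equation}\label{same}
\big\langle(\Psi(p),\Psi(q))\big\rangle_P\quad\text{is the same for both groups}
\end{equation}
for all $p,q\in\Sigma^\circ$, and by continuity also over $z=\infty$. In particular $\langle M\rangle_P$ is the same.

\subsection{The distribution of the curve}

Let $c^I$ be the coefficients of $P$, regarded as coordinates on $\mc B$. Let $\rho$ be the density on $U$ of the image of Lebesgue measure on $\g\oplus\g$. It is smooth and positive. For $\varphi\in C_c^\infty(U)$, integration by parts on $\g\oplus\g$ gives
\begin{equation}
\int\nabla c^I\cdot\nabla(\varphi\circ\Phi)=-\int(\nabla^2c^I)\,\varphi\circ\Phi .
\end{equation}
Pushing this forward to $U$, we find
\begin{equation}\label{SD}
\sum_J\frac{\partial}{\partial c^J}\big(\rho\,\Gamma^{IJ}\big)=\rho\,\langle\nabla^2c^I\rangle_P,\qquad\Gamma^{IJ}=\langle\nabla c^I\cdot\nabla c^J\rangle_P .
\end{equation}

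The coefficients of this system are the same for both groups. For $\Gamma$, equation (\ref{Q}) gives
\begin{equation}
\nabla P(x,z)\cdot\nabla P(x',z')=(1+zz')\big(Q(x,z),Q(x',z')\big).
\end{equation}
Since $Q$ has degree less than $2n$ in $x$, it is determined by its values $P_x\Psi$ on $\Sigma$. Thus (\ref{same}) shows that $\Gamma$ is the same.

For the right hand side, $\nabla^2P(x,z)$ is $1+z^2$ times the Laplacian on $\g$ of the invariant $\prod_i(x^2-\lambda_i^2)$, evaluated at $L(z)$. On invariants this Laplacian acts as
\begin{equation}\label{vand}
\pi^{-2}\sum_i\frac{\partial}{\partial\lambda_i}\,\pi^2\frac{\partial}{\partial\lambda_i},\qquad \pi(\lambda)=\prod_i\lambda_i\prod_{i<j}(\lambda_i^2-\lambda_j^2),
\end{equation}
because for both groups the product of the positive roots is proportional to $\pi(\lambda)$. So $\nabla^2c^I$ is the same function of $P$.

The matrix $\Gamma$ is positive definite, since $\Phi$ is a submersion. Hence (\ref{SD}) determines $d\log\rho$. As $U$ is connected, the two densities are proportional. After multiplying by the common Gaussian weight and normalising, the two distributions of $P$ coincide.

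The right hand side of (\ref{cond}) is now the same, to first order in $a_3$, for almost all $a_1,b_2$. By analyticity this holds for all $a,b$. This proves (\ref{main2}).

\section{Multi-trace operators at large rank}

We now derive (\ref{main3}). Fix a bound on the degree and take $n$ large. The monomials $u$ in symmetrised traces of even length then form a basis of $\mc C$. Let $|u|$ be the number of traces in $u$.

We first recall the genus bound for $\log K$, with its short proof. Give the $k$ matrices in a degree $k$ term two slots each, and let $m_0$ be the pairing of the $2k$ slots that joins the two slots of each matrix. The Weingarten formula \cite{CS} writes the degree $k$ part of $K$ as
\begin{equation}\label{wein}
K_k(a,b)=\frac1{2^kk!}\sum_{\alpha_1,\dots,\alpha_k}\ \sum_{m,m'}\mathrm{Wg}(m,m')\,t_m(a)\,t_{m'}(b).
\end{equation}
Here $m,m'$ are pairings, and $t_m(a)$ is the contraction of $a_{\alpha_1}\otimes\cdots\otimes a_{\alpha_k}$ along $m$. Each loop of $m\cup m_0$ contributes a trace to $t_m$, up to a sign depending only on that loop. The matrix $\mathrm{Wg}$ is the inverse of $\nu^{\mathrm{loops}(m\cup m')}$. For $Sp(N)$, where $\nu=-N$, each trace carries an extra minus sign \cite{CK}.

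Order the pairs of $m'$ by their smallest elements, and renumber the slots so that these pairs are $\{1,2\},\{3,4\},\dots$. In terms of the Jucys-Murphy elements $J_j=\sum_{i<j}(i,j)$ we have \cite{ZJ,Mat}
\begin{equation}
\sum_m\mathrm{Wg}(m,m')\,m=\prod_{j=0}^{k-1}(\nu+J_{2j+1})^{-1}\,m' .
\end{equation}
Expanding in $1/\nu$ gives a sum over sequences of $r$ transpositions, ordered by their larger entries, each sequence having weight $(-1)^r\nu^{-k-r}$. Sequences on disjoint sets of slots interleave in exactly one way. By the exponential formula, $\log K$ is the sum of those terms in which $m_0$, $m'$ and the transpositions connect all the slots.

Consider a connected term that contributes to $u(a)v(b)$, and apply its transpositions one at a time. We start with $|v|$ loops. Exactly $|v|-1$ of the steps join two components that were not yet connected, and each of these merges two loops. Every other step adds at most one loop. Hence $|u|\leq1+r-(|v|-1)$, that is, $r\geq|u|+|v|-2$.

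From now on multiply $K_k$ by $(2D)^{k/2}$. This factor is common to the two groups and does not affect (\ref{main3}). The bound on $r$ then reads
\begin{equation}\label{genus}
(\log K)_{uv}=O\big(n^{2-|u|-|v|}\big).
\end{equation}
Also $K=K_\infty+O(1/n)$, where $K_\infty$ comes from the terms with $r=0$. It is the same for both groups, and it is positive definite because the $t_m$ span $\mc C$. It equals $\exp\mathrm{tr}\big(S(a)S(b)\big)$ times a factor that involves only longer traces. Let $\mc S$ be the set of monomials in the $S_{\alpha\beta}$ alone. Then $K_\infty$ does not mix $\mc S$ with the other monomials.

Put
\begin{equation}
\mc E=K^{SO}-K^{Sp},\qquad \epsilon=\log K^{SO}-\log K^{Sp},\qquad\text{so that}\quad \mc E=K^{Sp}(e^\epsilon-1).
\end{equation}
By (\ref{main2}), $\mc E$ contains only three-row flavour representations. A product of one or two symmetrised traces contains none of these. So $\mc E_{uv}$, and with it $\epsilon_{uv}$, vanishes unless $|u|,|v|\geq3$. The lowest term of $\epsilon$ has degree six. By (\ref{deg6}), (\ref{eta}) and (\ref{diff}) it is
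\begin{equation}\label{six}
-\big(2n^{-5}+O(n^{-6})\big)\,\Delta_3(a)\Delta_3(b).
\end{equation}
A monomial of $\mc S$ with degree greater than six has at least four traces. Combining this with (\ref{genus}) and (\ref{six}), we obtain three estimates.
\begin{itemize}
\item Every entry of $\mc E$ is $O(n^{-4})$.
\item An entry with at least one index in $\mc S$ is $O(n^{-5})$.
\item The block with both indices in $\mc S$ is $-2n^{-5}\Delta_3(a)\Delta_3(b)\,e^{\mathrm{tr}\,S(a)S(b)}+O(n^{-6})$.
\end{itemize}

The Gram matrices satisfy $\mc G^{SO}-\mc G^{Sp}=-\mc G^{SO}\,\mc E\,\mc G^{Sp}$. Each of them sends $O_\mu$ to $K_\infty^{-1}O_\mu+O(1/n)$, and the leading term is supported on $\mc S$. By the first two estimates, the $O(1/n)$ corrections contribute only at order $n^{-6}$.

Let $\partial_{\alpha\beta}=\frac12(1+\delta_{\alpha\beta})\,\partial/\partial S_{\alpha\beta}$. In the inner product $\langle\,,\rangle_\infty$ defined by $K_\infty$, the kernel $\Delta_3(a)\Delta_3(b)\,e^{\mathrm{tr}\,S(a)S(b)}$ represents the operator $\det S\,\det\partial$. Thus
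\begin{equation}\label{last}
\|O_\mu\|^2_{SO}-\|O_\mu\|^2_{Sp}=\frac2{n^5}\,\big\langle O_\mu,\ \det S\,\det\partial\ O_\mu\big\rangle_\infty+O(n^{-6}).
\end{equation}
G\aa rding's identity for symmetric matrices \cite[Ch.~VII]{FK} states that
\begin{equation}
\det S\,\det\partial\ O_\mu=(\mu_1+1)(\mu_2+\tfrac12)\mu_3\,O_\mu .
\end{equation}
Dividing (\ref{last}) by $\|O_\mu\|^2_{Sp}=\langle O_\mu,O_\mu\rangle_\infty+O(1/n)$ gives (\ref{main3}).

Formula (\ref{wein}) also shows that, in the range considered here, $\mc G$ is a rational function of $\nu$. Since (\ref{main2}) holds for infinitely many $n$, monomials of degree at most one in $Z_3$ satisfy
\begin{equation}\label{reflect}
\mc G^{SO}_{uv}(1-N)=(-1)^{|u|+|v|}\,\mc G^{SO}_{uv}(N).
\end{equation}
This identity of rational functions applies also to even $N$, the case treated in \cite{Kemp1,Kemp2}.

\section{Discussion}

In the free theory the orthogonal and symplectic correlators are related by $N\to-N$. After projection onto BPS states there is a second relation, $N\to1-N$, which holds for $\Lambda_3\leq1$. It fails for the smallest diagram outside this range, $[2,2,2]$, at every rank where that operator exists. Among diagrams with even rows, the two inner products agree for all $n$ if and only if $\Lambda_3=0$.

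The threshold has a simple meaning. A scalar primary with flavour diagram $\Lambda$ has $SU(4)$ labels $[\Lambda_2-\Lambda_3,\Lambda_1-\Lambda_2,\Lambda_2+\Lambda_3]$. In the classification of \cite{HH2} it is semi-protected exactly when $\Lambda_3\geq2$. Thus (\ref{main2}) confirms what S-duality and the known non-renormalisation arguments predict together. Equation (\ref{main1}) shows that, if S-duality holds, those arguments cannot be extended to semi-protected operators.

The coupling dependence (\ref{run}) rests on the two physical inputs of section 3.2, and we have found only its two limits. We do not know the interpolating function, or whether it is non-constant in perturbation theory. We have also not decided the diagrams with $\Lambda_3\geq2$ that have an odd row. The power $n^{-5}$ in (\ref{main3}) is that of a projective plane with six punctures, which suggests looking for the effect in a six-point cross-cap amplitude on AdS$_5\times\mathbb{RP}^5$.

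\appendix

\section{The space of smooth curves}

We prove the three facts used in section 4.1. Write $P(x,s,t)$ for the homogeneous form of $P$, which is associated with the pencil $L=sX+tY$.

\emph{Connectedness.} Let $U'\supset U$ be the set of $P\in\mc B$ with $2n$ distinct real roots for every real $(s,t)\neq0$. Both sets are open. Following an idea of Nuij \cite{Nuij}, modified to preserve evenness in $x$, put
\begin{equation}
P_\tau=e^{-\tau(s^2+t^2)\partial_x^2}\,P\big(x,(1-\tau)s,(1-\tau)t\big),\qquad0\leq\tau\leq1 .
\end{equation}
Under $e^{-c\,\partial_x^2}$, simple real roots move by $dx_i/dc=2\sum_{j\neq i}(x_i-x_j)^{-1}$. Along this flow $\sum x_i^2$ grows linearly and the discriminant increases, so the roots stay real and simple. Thus $P_\tau\in U'$ for $\tau<1$. The end point $P_1$ is a rescaled Hermite polynomial. It lies in $U'$ and is independent of $P$, so $U'$ is connected.

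A singular point of a curve in $U'$ has non-real $z$. Write $P=x^{2n}+\sum_{k=1}^ne_k(z)x^{2n-2k}$, where $e_k$ is an arbitrary real polynomial of degree at most $2k$. For $n\geq2$ and non-real $z$, the three numbers $e_n(z)$, $e_n'(z)$ and $e_{n-1}(z)$ take arbitrary complex values. Being singular at a given point with $x\neq0$ therefore imposes six independent real linear conditions, and the point has four real parameters. Being singular at a given point with $x=0$ imposes four conditions, and the point has two parameters. So $U'\setminus U$ is semialgebraic of codimension at least two, and $U$ is connected.

\emph{Submersion.} Suppose that every eigenspace of $L$ is one-dimensional, for all complex $(s,t)\neq0$. Then $L$ is a regular element of $\g_{\mathbb C}$. By Kostant's criterion \cite{Kos63}, the differentials of the $n$ basic invariants are independent at $L$, and their common kernel is $[\g_{\mathbb C},L]$. We obtain an exact sequence of bundles on $\mathbb{CP}^1$,
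\begin{equation}
\g_{\mathbb C}\otimes\mc O\ \xrightarrow{\ \mathrm{ad}\,L\ }\ \g_{\mathbb C}\otimes\mc O(1)\longrightarrow\bigoplus_{k=1}^n\mc O(2k)\longrightarrow0 .
\end{equation}
The image of the first map is a quotient of a trivial bundle, so its $H^1$ vanishes. The second map is therefore onto on global sections. On sections it is the complexification of $d\Phi$, so $\Phi$ is a submersion at $(X,Y)$.

The supposition holds whenever $\Sigma$ is smooth. Indeed, $\det(x-L)$ vanishes at a point to order at least the dimension of the eigenspace there. An eigenspace of dimension two or more thus makes $\Sigma$ singular, except possibly for $SO(2n+1)$ at $x=0$. In that case the dimension is odd, hence at least three, and $P=\det(x-L)/x$ still vanishes to second order.

\emph{Full measure and surjectivity.} The supposition also holds when $X,Y$ are independent generators of an $su(2)$ subalgebra that acts irreducibly on $V$. So the image of $\Phi$ contains an open subset of $\mc B$. The discriminant of the plane curve is a non-zero polynomial on $\mc B$, because $x^{2n}+s^{2n}+t^{2n}$ is smooth. Its pullback by $\Phi$ is then non-zero, and $\Sigma$ is smooth for almost all $(X,Y)$. For such a pair and real $(s,t)$, the Hermitian matrix $L$ has one-dimensional eigenspaces, so its eigenvalues are real and distinct. Hence $P\in U$.

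Finally, $\Phi$ is proper, since $e_1(z)=-(L(z),L(z))$ determines $(X,X)$ and $(Y,Y)$. The image of $\Phi^{-1}(U)$ is thus non-empty, open and closed in $U$. It is therefore all of $U$.

\section{An expression for the two-scalar overlap}

Here we find the density $\rho$ explicitly. The $\sigma$-odd holomorphic forms on $\Sigma$ are spanned by the $n(n-1)$ forms $x^{2j}z^k\,dz/P_x$ with $2j+k\leq2n-3$. Complex conjugation reverses intersection numbers, so it splits the $\sigma$-odd homology into two Lagrangian subspaces. Let $A_l$ be a basis of the integer cycles that are odd under both $\sigma$ and conjugation. Put
\begin{equation}
\mc A_{l,(jk)}=\oint_{A_l}\frac{x^{2j}z^k\,dz}{P_x},\qquad\mc V(P)=|\det\mc A| .
\end{equation}
The Hodge argument of section 4.2 shows that $\mc A$ is invertible, so $\mc V$ is positive and continuous on $U$. We show that $\rho$ is a constant multiple of $\mc V$.

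Let $\theta_l$ be the $\sigma$-odd holomorphic forms dual to the $A_l$. Choose $\sigma$-odd, conjugation-even integer cycles $B_l$ with $A_l\cdot B_{l'}=\kappa\,\delta_{ll'}$, for some non-zero integer $\kappa$. Represent all these cycles in $\Sigma^\circ$. On $F$ define, modulo $2\pi i$,
\begin{equation}
\phi_l=\log h_{B_l}-\sum_{l'}\Big(\oint_{B_l}\theta_{l'}\Big)\log|h_{A_{l'}}| .
\end{equation}
By (\ref{hol}), $W_q\phi_l$ is $i$ times the $B_l$-period of $\omega_q-\sum_{l'}\theta_{l'}\oint_{A_{l'}}\omega_q$. This form has no $A$-periods, and it has opposite double poles at $q$ and $\sigma q$. Riemann's bilinear relation gives $W_q\phi_l=\pm4\pi\kappa\,(\theta_l/dz)(q)$.

Expand $W(x,z)=\sum x^{2j}z^kW_{jk}$. Only $2j+k\leq2n-2$ occurs, because the part of $Q$ of top degree $2n-1$ commutes with $Y$. Polynomials of degree less than $2n$ that agree on $\Sigma$ are equal, so
\begin{equation}\label{linear}
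W_{jk}\phi_l=\pm4\pi\kappa\,(\mc A^{-1})_{(jk),l}\quad(2j+k\leq2n-3),\qquad W_{jk}\phi_l=0\quad(2j+k=2n-2).
\end{equation}

Now set $Y=b_2$ and let $X$ run over the orbit of $a_1$, a symplectic manifold of dimension $2n^2$. Since $-[Q,X]=z[Q,Y]$, the field $W_{jk}$ is the Hamiltonian field of the coefficient $c_{jk}$ of $x^{2j}z^{k+1}$ in $P$. These $n^2$ functions commute and are independent over $U$. They form the Mishchenko-Fomenko system \cite{MF}. By the Liouville-Arnold theorem, each level set is a finite union of tori. The image of Liouville measure has density equal to the sum of the covolumes of their period lattices.

The $n$ Hamiltonians with $2j+k=2n-2$ are linear combinations of the $(X,H_i)$, with determinant $\pm2^n\pi(b_2)$, where $\pi(\,\cdot\,)$ is the polynomial in (\ref{vand}). Each $(X,H_i)$ generates a $2\pi$-periodic flow. So the part of a period lattice in these $n$ directions has covolume a rational multiple of $(2\pi)^n/\pi(b_2)$. By (\ref{linear}), the projection of the lattice to the remaining directions is mapped by $4\pi\kappa\,\mc A^{-1}$ into $2\pi i\,\mathbb Z^{n(n-1)}$. Its covolume is thus a rational multiple of $\mc V$.

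Up to constants, Lebesgue measure on $\g\oplus\g$ reduces to $\pi(a_1)\pi(b_2)^2\,da_1\,db_2$ times Liouville measure. The $2n$ coefficients of $P$ other than the $c_{jk}$ have volume element proportional to $\pi(a_1)\pi(b_2)\,da_1\,db_2$. All factors of $\pi(a_1)$ and $\pi(b_2)$ cancel, and $\rho/\mc V$ is a fixed constant times a rational number. Being continuous on the connected set $U$, it is constant.

Substituting in (\ref{cond}), we find for both groups and almost all positive decreasing $a_1,b_2$,
\begin{equation}
K(a,b)\big|_{a_3=0}=\frac{C_n}{\pi(a_1)\pi(b_2)}\int\mc V(P)\,e^{\ell(P)}\prod_{j,k}dc_{jk}.
\end{equation}
The integral runs over those $P\in U$ whose roots are $\pm a_{1i}$ at $(s,t)=(1,0)$ and $\pm b_{2j}$ at $(s,t)=(0,1)$. The constant $C_n$ is fixed by $K=1$ at $a_2=b_1=0$.

\section{Examples}

First we check the method of section 3 against the restricted Schurs, using $\Delta_2$ for $SO(N)$. The vector $H_1\wedge H_2$ lies in the single irrep $[2,1,1]$, of dimension $D(D-3)/2$. Since $\mathrm{hooks}([2,2])=12$, the analogue of (\ref{orth}) is
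\begin{equation}\label{d2}
\|\Delta_2\|^2=6D(D-3).
\end{equation}
Among the four operators listed in appendix C of \cite{Kemp2}, the flavour representation $[2,2]$ is carried by
\begin{equation}
O_{[4,2,2]([2,2],[2,2])}\qquad\text{and}\qquad\tfrac23\,O_{[2^4]([2,2],[2,2])}-\tfrac{\sqrt5}3\,O_{[2^4]([1^4],[1^4])}.
\end{equation}
Both reduce to $8\sqrt6\,\Delta_2$ on commuting matrices. Their free two-point functions are $720N(N-1)(N-2)(N+2)$ and $2880N(N-1)(N-2)(N-3)$. Then (\ref{schur}) gives
\begin{equation}
\frac1{\|\Delta_2\|^2}=\frac{384}{N(N-1)(N-2)}\left(\frac1{720(N+2)}+\frac1{2880(N-3)}\right)=\frac2{3N(N-1)(N+2)(N-3)},
\end{equation}
which agrees with (\ref{d2}). Neither term is invariant under $N\to1-N$, but their sum is, as (\ref{reflect}) requires.

Next consider $\Delta_3$ at rank three, where $D=21$. The dimensions (\ref{dims}) are $(d_1,d_2)=(616,294)$ for $SO(7)$ and $(525,385)$ for $Sp(6)$. Equation (\ref{orth}) gives
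\begin{equation}
\|\Delta_3\|^2_{SO(7)}=130977,\qquad\|\Delta_3\|^2_{Sp(6)}=\frac{7484400}{59},
\end{equation}
and the ratio of these is $413/400$.

\begin{thebibliography}{99}

\bibitem{Kemp1} G.~Kemp. SO(N) restricted Schur polynomials. arXiv:1405.7017.

\bibitem{Kemp2} G.~Kemp. Restricted Schurs and correlators for SO(N) and Sp(N). arXiv:1406.3854.

\bibitem{CJR} S.~Corley, A.~Jevicki and S.~Ramgoolam. Exact correlators of giant gravitons from dual N=4 SYM theory. {\em Adv. Theor. Math. Phys.}, 5:809, 2002.

\bibitem{BCK} R.~Bhattacharyya, S.~Collins and R.~de Mello Koch. Exact multi-matrix correlators. {\em JHEP}, 0803:044, 2008.

\bibitem{CKD} P.~Caputa, R.~de Mello Koch and P.~Diaz. Operators, correlators and free fermions for SO(N) and Sp(N). arXiv:1303.7252.

\bibitem{LR1} C.~Lewis-Brown and S.~Ramgoolam. BPS operators in N=4 SO(N) super Yang-Mills theory: plethysms, dominoes and words. arXiv:1804.11090.

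\bibitem{PR} J.~Pasukonis and S.~Ramgoolam. From counting to construction of BPS states in N=4 SYM. {\em JHEP}, 1102:078, 2011.

\bibitem{LR2} C.~Lewis-Brown and S.~Ramgoolam. Quarter-BPS states, multi-symmetric functions and set partitions. arXiv:2007.01734.

\bibitem{BW} D.~Berenstein and S.~Wang. BPS coherent states and localization. arXiv:2203.15820.

\bibitem{HW} A.~Holguin and S.~Wang. Giant gravitons, Harish-Chandra integrals, and BPS states in symplectic and orthogonal N=4 SYM. arXiv:2206.00020.

\bibitem{HWW} A.~Holguin, S.~Wang and Z.-Y.~Wang. Multi-matrix correlators and localization. arXiv:2307.03235.

\bibitem{Wang} S.~Wang. Unistochastic reduction of multi-matrix coherent-state kernels. arXiv:2609.24483.

\bibitem{GNO} P.~Goddard, J.~Nuyts and D.~Olive. Gauge theories and magnetic charge. {\em Nucl. Phys.}, B125:1, 1977.

\bibitem{AKS} P.~Argyres, A.~Kapustin and N.~Seiberg. On S-duality for non-simply-laced gauge groups. {\em JHEP}, 0606:043, 2006.

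\bibitem{CL} C.-M.~Chang and Y.-H.~Lin. Violation of S-duality in classical Q-cohomology. arXiv preprint, 2025.

\bibitem{LLC} B.~Li, K.~Liu and C.-M.~Chang. Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring. arXiv:2611.24160.

\bibitem{DR} E.~D'Hoker and A.~Ryzhov. Three-point functions of quarter BPS operators in N=4 SYM. hep-th/0109065.

\bibitem{HH1} P.~Heslop and P.~Howe. OPEs and 3-point correlators of protected operators in N=4 SYM. {\em Nucl. Phys.}, B626:265, 2002.

\bibitem{BBP} M.~Baggio, J.~de Boer and K.~Papadodimas. A non-renormalization theorem for chiral primary 3-point functions. arXiv:1203.1036.

\bibitem{BFP} A.~Bissi, G.~Fardelli and H.~Puerta-Ramisa. Non-renormalizability properties of quarter-BPS correlators in N=4 SYM. arXiv:2610.03606.

\bibitem{HH2} P.~Heslop and P.~Howe. Aspects of N=4 SYM. hep-th/0307210.

\bibitem{CCMP} Y.~Chen, S.~Colin-Ellerin, O.~Mamroud and K.~Papadodimas. Chaos of Berry curvature for BPS microstates. arXiv:2604.23287.

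\bibitem{BKS} N.~Beisert, C.~Kristjansen and M.~Staudacher. The dilatation operator of conformal N=4 super Yang-Mills theory. {\em Nucl. Phys.}, B664:131, 2003.

\bibitem{Kos65} B.~Kostant. Eigenvalues of a Laplacian and commutative Lie subalgebras. {\em Topology}, 3 (suppl.~2):147, 1965.

\bibitem{EK} N.~El Samra and R.~King. Dimensions of irreducible representations of the classical Lie groups. {\em J. Phys.}, A12:2317, 1979.

\bibitem{Hit} N.~Hitchin. Langlands duality and $G_2$ spectral curves. {\em Quart. J. Math.}, 58:319, 2007.

\bibitem{BG} M.~Bertola and M.~Gekhtman. Effective inverse spectral problem for rational Lax matrices and applications. arXiv:0705.0120.

\bibitem{FFM} H.~Flaschka, M.~Forest and D.~McLaughlin. Multiphase averaging and the inverse spectral solution of the Korteweg-de Vries equation. {\em Comm. Pure Appl. Math.}, 33:739, 1980.

\bibitem{CS} B.~Collins and P.~\'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. {\em Commun. Math. Phys.}, 264:773, 2006.

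\bibitem{CK} P.~Cvitanovi\'c and A.~Kennedy. Spinors in negative dimensions. {\em Phys. Scripta}, 26:5, 1982.

\bibitem{ZJ} P.~Zinn-Justin. Jucys-Murphy elements and Weingarten matrices. {\em Lett. Math. Phys.}, 91:119, 2010.

\bibitem{Mat} S.~Matsumoto. Jucys-Murphy elements, orthogonal matrix integrals, and Jack measures. {\em Ramanujan J.}, 26:69, 2011.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi. {\em Analysis on Symmetric Cones}. Oxford University Press, 1994.

\bibitem{Nuij} W.~Nuij. A note on hyperbolic polynomials. {\em Math. Scand.}, 23:69, 1968.

\bibitem{Kos63} B.~Kostant. Lie group representations on polynomial rings. {\em Amer. J. Math.}, 85:327, 1963.

\bibitem{MF} A.~Mishchenko and A.~Fomenko. Euler equations on finite-dimensional Lie groups. {\em Math. USSR Izv.}, 12:371, 1978.

\end{thebibliography}

\end{document}
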